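\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{bound}{Bound}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{{\rm E}}
\newcommand{\p}{{\rm P}}

\begin{document}

\title{On the number of messages in two-way source coding of the doubly symmetric binary source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study Kaspi's two-way source coding problem for the doubly symmetric binary source with crossover probability $p$ under Hamming distortion. For every pair of distortions we determine how many messages are needed to attain the least sum rate. When only one terminal reproduces the other's source, a single message is optimal. No amount of interaction lowers the Wyner--Ziv rate-distortion function, although that function lies strictly above the cut-set bound.

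When both terminals reproduce, at distortions strictly between $0$ and $p$, no finite number of messages is optimal. Both results come from comparing a concave envelope in two variables with a tangent that is affine in each variable.
\end{abstract}

\section{Introduction}
\label{se:intro}

In \cite{kas85}, Kaspi considered two terminals that observe correlated sources and exchange messages so that each can reproduce the source of the other. He found the rate region for every fixed number of messages, and left unresolved whether further messages lower the rate. We treat this question for the standard binary example.

{\em Definition:} The {\em doubly symmetric binary source} (DSBS) with parameter $p\in(0,\frac12)$ is the pair $(X,Y)$ with
\[ \p(X=x,Y=y)=\tfrac14(1+\rho xy),\qquad x,y\in\{-1,1\},\quad \rho=1-2p. \]
Terminals 1 and 2 observe the components $X^n$ and $Y^n$ of $n$ independent copies. In a {\em $t$-message code} they speak in turn, either one starting, and each message is a function of the sender's source and the earlier messages. Terminal 2 then outputs $\hat X^n$ and terminal 1 outputs $\hat Y^n$.

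Let $R_t(D_1,D_2)$ be the least total rate at which such codes achieve, as $n\to\infty$, expected Hamming distortion at most $D_1$ on $X$ and at most $D_2$ on $Y$. Let $R_\infty=\inf_t R_t$. Logarithms are natural and $h$ is the binary entropy function.

Call $\Pi=(U_1,\dots,U_t)$ a {\em protocol} if the $U_j$ have finite alphabets and satisfy, alternately, the Markov chains $U_j\to(X,U^{j-1})\to Y$ and $U_j\to(Y,U^{j-1})\to X$. Kaspi's theorem (see also \cite[Ch.~20]{egk11}) states that
\begin{equation}
\label{eq:kaspi}
R_t(D_1,D_2)=\min\ I(X;\Pi|Y)+I(Y;\Pi|X).
\end{equation}
The minimum is over $t$-message protocols and estimates $\hat X(\Pi,Y)$, $\hat Y(\Pi,X)$ with $\p(\hat X\ne X)\le D_1$ and $\p(\hat Y\ne Y)\le D_2$. The alphabet sizes can be bounded in terms of $t$, so the minimum is attained.

Distortion $p$ costs nothing, since a terminal can output its own source. So $D_2\ge p$ is the case in which only terminal 2 has something to reproduce. Two classical bounds apply.

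\begin{bound}
\label{bd:wz}
[Wyner--Ziv '76 \cite{wyz76}] For $D\le p\le D_2$ we have $R_\infty(D,D_2)\le R_1(D,D_2)=R_{\rm WZ}(D)$. Here $R_{\rm WZ}$ is the lower convex envelope of the point $(p,0)$ and the curve $h(p+D-2pD)-h(D)$, $0\le D<p$.
\end{bound}

\begin{bound}
\label{bd:cut}
[Cut-set \cite[Ch.~20]{egk11}] For $D_1,D_2\le p$ we have $R_\infty(D_1,D_2)\ge 2h(p)-h(D_1)-h(D_2)$.
\end{bound}

\begin{remark}
For Gaussian sources and squared error the Wyner--Ziv rate meets the cut-set bound, so interaction has nothing to gain \cite[Ch.~20]{egk11}. For the DSBS the two bounds differ at every $0<D<p$.
\end{remark}

The closest earlier work is that of Ma and Ishwar \cite{mai10,mai13}. They showed that two messages can beat one, even by an arbitrarily large factor. Their example is the DSBS with the {\em erasure} distortion measure, and it does not decide the Hamming case. An unbounded number of messages is known to be needed for computing the AND function \cite{mai13,bgpw13}. We know of no earlier problem of source reproduction with this property.

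Our main result is the following: {\em One message is optimal if $\max\{D_1,D_2\}\ge p$, two are optimal if $\min\{D_1,D_2\}=0$, and in all other cases every finite number of messages is strictly suboptimal.}

The starting point is the device by which Nair and Wang \cite{naw08} evaluate an auxiliary random variable for the binary skew-symmetric broadcast channel. They view the auxiliary as a splitting of a binary prior and dominate the objective by a concave function built from a tangent line (see also \cite{wiw75}). A protocol splits two priors in turn, so here the tangent is affine in each of two variables.

The description of interaction by separately concave envelopes is due to Ma and Ishwar \cite{mai13}, and the underlying processes are the bi-martingales of Aumann and Hart \cite{auh86}. Liu, Cuff and Verd\'u \cite{lcv17} proposed explicit majorants of such envelopes for key generation from the DSBS. What is new here is the tangent for Hamming distortion, the proof that an optimal finite protocol must lie on a single tangent, and the proof that this is impossible when both sources are reproduced.

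Section \ref{se:eval} rewrites \eqref{eq:kaspi} as a problem on a square and settles the case of one reproduction. Section \ref{se:both} settles the case of two.

\section{On evaluation of the sum rate}
\label{se:eval}

\subsection{An alternate characterization}

We use the notation
\[ J=\artanh\rho,\quad T(m)=\artanh(\rho m),\quad A(m)=\frac12\log\frac{1-\rho^2m^2}{1-m^2},\quad \omega(m)=\frac{1-\rho^2}{(1-m^2)(1-\rho^2m^2)}. \]
On $(0,1)$ the ratio $T(m)/m$ increases from $\rho$ to $J$, and it is at most $\rho/(1-\rho^2m^2)$. Differentiation gives
\begin{equation}
\label{eq:prim}
\int_0^c\omega=\artanh c-\rho T(c),\qquad \int_0^c m\,\omega=A(c),\qquad \int_0^c m^2\omega=\artanh c-\frac{T(c)}{\rho}.
\end{equation}

On the square $[-1,1]^2$ define
\begin{align*}
u(\alpha,\beta)&=\int_0^\alpha(\alpha-m)(1-\rho\beta m)\,\omega(m)\,dm,\\
\delta(\alpha,\beta)&=\max\{|\alpha+\rho\beta|,\ \rho+\alpha\beta\}=\rho+\alpha\beta+\varphi(\alpha,\beta),\\
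\varphi(\alpha,\beta)&=(1-\beta)(\alpha-\rho)^++(1+\beta)(-\alpha-\rho)^+.
\end{align*}
These functions are continuous and affine in $\beta$. They are also {\em even}, meaning invariant under $(\alpha,\beta)\mapsto(-\alpha,-\beta)$. Put $N(\alpha)=u(\alpha,1)$ for $\alpha\ge0$. Since $(1-m^2)(1+\rho m)\le1+\rho^2/4$ for $0\le m\le1$, we have
\begin{equation}
\label{eq:N}
u(\alpha,\beta)\ \ge\ N(|\alpha|)\ \ge\ \frac{(1-\rho^2)\,\alpha^2}{2(1+\rho^2/4)}.
\end{equation}

A {\em split} replaces a point of the square by finitely many points that have it as their mean, with positive probabilities. The new points all lie on the horizontal line through it, or all on the vertical line. A split is {\em trivial} if they coincide. A {\em tree} is obtained from a root by finitely many successive splits, and $\E$ denotes the average over its leaves.

A function is {\em biaffine} if it is affine in each variable separately. Splits preserve the mean of such a function. In particular $\E[\alpha\beta]=0$ for every tree rooted at the origin.

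\begin{lemma}
\label{le:tree}
Every protocol gives a tree rooted at the origin, and every such tree comes from a protocol. Moreover
\[ I(X;\Pi|Y)=\E\,u(\alpha,\beta),\qquad I(Y;\Pi|X)=\E\,u(\beta,\alpha), \]
and the least distortions on $X$ and $Y$ are $\frac12(1-\E\,\delta(\alpha,\beta))$ and $\frac12(1-\E\,\delta(\beta,\alpha))$.
\end{lemma}

\begin{proof}
Run the protocol on two independent uniform signs. Given the messages so far the signs remain independent. Let $(\alpha,\beta)$ be their conditional means. A message of terminal 1 splits $\alpha$ and leaves $\beta$ fixed, and a message of terminal 2 does the reverse. Conversely, terminal 1 splits $\alpha$ into points $\alpha_i$ with probabilities $q_i$ by sending $i$ with probability $q_i(1+\alpha_ix)/(1+\alpha x)$, and likewise for terminal 2. Empty messages restore the alternation.

Suppose the transcript $\pi$ has probability $q$ in this experiment and ends at $(\alpha,\beta)$. Bayes' rule gives $\p(\Pi=\pi|x,y)=q(1+\alpha x)(1+\beta y)$. Write $\langle f\rangle=\frac14\sum_{x,y}(1+\rho xy)f(x,y)$. Under the DSBS, $I(X;\Pi|Y)$ is then the average over the leaves of
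\begin{equation}
\label{eq:uinfo}
\Big\langle(1+\alpha x)(1+\beta y)\log\frac{1+\alpha x}{1+\rho\alpha y}\Big\rangle .
\end{equation}
This expression and its $\alpha$-derivative vanish at $\alpha=0$, and its second $\alpha$-derivative is $(1-\rho\alpha\beta)\omega(\alpha)$. Hence it equals $u(\alpha,\beta)$.

The best estimate of $X$ is the sign of $\alpha+\rho y$. Its correlation with $X$ is the average of $\frac12\sum_y(1+\beta y)|\alpha+\rho y|=\delta(\alpha,\beta)$. The other two formulas follow by symmetry.
\end{proof}

\subsection{A tangent bound}

For $c\in(\rho,1)$ put
\[ \lambda=\int_0^c\omega,\qquad k=\frac{T(c)}{c},\qquad w_c=\int_0^c(m-\rho)\,\omega=A(c)-\rho\lambda, \]
and define
\begin{align*}
L_c(\alpha,\beta)&=A(c)+\big(\rho A(c)+(1-\rho^2)k\big)\alpha\beta,\\
W(\alpha,\beta)&=L_c(\alpha,\beta)+u(\alpha,\beta)+u(\beta,\alpha)-\lambda\,\delta(\alpha,\beta).
\end{align*}
The biaffine function $L_c$ is chosen so that $W$ and its gradient vanish at $(\pm c,0)$. Part (ii) of the next lemma is needed only in Section \ref{se:both}.

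\begin{lemma}
\label{le:tan}
Suppose $w_c\ge0$. Then
\begin{enumerate}
\item[(i)] $W\ge0$ on the square, and $W>0$ wherever $\beta\ne0$;
\item[(ii)] $(1+c)\,W(\alpha,\beta)>(1-\alpha)\,W(-c,\beta)$ whenever $\alpha\ge0$ and $\beta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W$ is even we may take $\alpha\ge0$. Let $H=W-u(\beta,\alpha)$. By \eqref{eq:prim},
\[ u(c,\beta)=c\lambda-A(c)+\beta\big(\rho\artanh c-T(c)-\rho cA(c)\big),\qquad \partial_\alpha u(c,\beta)=\lambda-\rho\beta A(c). \]
So $H(c,\beta)=0$ and $\partial_\alpha H(c,\beta)=(1-\rho^2)k\beta$. Taylor's formula gives the first of the following identities, and direct substitution gives the second:
\begin{align}
H&=\int_c^\alpha(\alpha-m)(1-\rho\beta m)\,\omega\,dm+(1-\rho^2)k\beta(\alpha-c), &&\alpha\ge\rho,\label{eq:H1}\\
H&=u(\alpha,\beta)+w_c(1-\alpha\beta)-(1-\rho^2)\gamma\,\alpha\beta, &&\alpha\le\rho.\label{eq:H2}
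\end{align}
Here
\[ \gamma=\frac{\lambda-A(c)}{1-\rho}-k=\int_0^c\frac{dm}{(1+m)(1+\rho m)}-(1-c)k. \]
The last integral is at least $c/(1+c)$, while $(1-c)k\le\rho/(1+c)$. Together with the Cauchy--Schwarz inequality this gives
\begin{equation}
\label{eq:gamma}
0<\gamma<\frac{c}{\sqrt{(1+c)(1+\rho c)}}\le\sqrt{\frac{c}{1+c}}\cdot\frac1{\sqrt{1+\rho}}.
\end{equation}

We also need that $c$ is close to $1$. With $m=\tanh(J+\xi)$ we have $(m-\rho)\omega\,dm=(1-\rho^2)\tanh\xi\,d\xi/(1+\rho m)$. The integral over $|\xi|\le J$ is negative, because $1/(1+\rho m)$ decreases in $\xi$. As $w_c$ increases with $c$ on $(\rho,1)$, the hypothesis $w_c\ge0$ forces $c>\tanh2J$. Therefore
\begin{equation}
\label{eq:c}
1-c<(1-\rho)^2.
\end{equation}

{\em The case $\beta\le0$.} If $\alpha\le c$ or $\beta=0$, every term in \eqref{eq:H1} or \eqref{eq:H2} is nonnegative. So $W\ge u(\beta,\alpha)$, which is positive unless $\beta=0$.

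If $\alpha>c$ and $\beta<0$, then $(1-\rho\beta m)\omega\ge1$ on $[c,\alpha]$ and $u(\beta,\alpha)\ge\frac12(1-\rho^2)\beta^2$. Hence
\[ W\ge\tfrac12(\alpha-c)^2-(1-\rho^2)J|\beta|(\alpha-c)+\tfrac12(1-\rho^2)\beta^2>0, \]
since $(1-\rho^2)J^2=J^2/\cosh^2J<1$.

{\em The case $\beta>0$.} Put $\theta=(\alpha+c)/(1+c)\le1$. We claim that
\begin{equation}
\label{eq:key}
H+\theta N(\beta)>0.
\end{equation}
For $\alpha\ge c$ this is clear from \eqref{eq:H1}.

For $\alpha\le\rho$ we use $\theta\ge c/(1+c)$, \eqref{eq:N} and \eqref{eq:H2} to get
\[ \frac{H+\theta N(\beta)}{1-\rho^2}\ \ge\ \frac{\alpha^2+\frac{c}{1+c}\beta^2}{2(1+\rho^2/4)}-\gamma\alpha\beta. \]
This is positive by \eqref{eq:gamma}, as $(1+\rho^2/4)^2\le1+\rho$.

For $\rho\le\alpha<c$ let $d=c-\alpha$ and $\bar m=(\alpha+2c)/3$. On $[\alpha,c]$ we have $(1-\rho\beta m)\omega\ge(1-\rho^2)/(2(1+\rho)(1-m))$. Apply Jensen's inequality to $1/(1-m)$ with the weight $m-\alpha$, whose mean is $\bar m$. Using also $\theta\ge\rho$, $k\le J$ and \eqref{eq:N}, we obtain
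\[ \frac{H+\theta N(\beta)}{1-\rho^2}\ \ge\ \frac{d^2}{4(1+\rho)(1-\bar m)}-Jd\beta+\frac{2\rho}{5}\beta^2. \]
This is positive if $J^2(1+\rho)(1-\bar m)/\rho<\frac25$.

Now $J^2(1-\rho^2)/\rho=2J^2/\sinh2J$. This is at most $\rho$ because $J\le\sinh J$, and at most $\frac23$ because $\sinh2J\ge2J+\frac43J^3\ge3J^2$. By \eqref{eq:c}, $1-\bar m\le(1-\rho)\big(\frac13+\frac23(1-\rho)\big)$. Hence
\[ \frac{J^2(1+\rho)(1-\bar m)}{\rho}\le\frac13\cdot\frac23+\frac23\,\rho(1-\rho)\le\frac7{18}<\frac25, \]
and \eqref{eq:key} is proved.

Since $W\ge H+N(\beta)$, part (i) follows. For part (ii), evenness and $H(c,\cdot)=0$ give $W(-c,\beta)=u(\beta,-c)$. Also $u(\beta,\alpha)=N(\beta)+(1-\alpha)e$, where $e$ depends only on $\beta$. Therefore
\[ (1+c)W(\alpha,\beta)-(1-\alpha)W(-c,\beta)=(1+c)\big(H+\theta N(\beta)\big)>0. \qedhere \]
\end{proof}

\subsection{Optimality of one message}

\begin{theorem}
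\label{th:one}
If $0\le D\le p\le D_2$, then $R_\infty(D,D_2)=R_{\rm WZ}(D)$. For $0<D<p$, every protocol that attains this rate has $I(Y;\Pi|X)=0$.
\end{theorem}

\begin{proof}
On $(\rho,1)$ the function $c\mapsto w_c$ increases from a negative value to $+\infty$. Let $c_0$ be its zero and take $c\ge c_0$. Consider any protocol with distortion at most $D$ on $X$, and average $W\ge0$ over its tree. Since $\E L_c=A(c)$, Lemma \ref{le:tree} gives
\begin{equation}
\label{eq:line}
I(X;\Pi|Y)+I(Y;\Pi|X)\ \ge\ \lambda(1-2D)-A(c).
\end{equation}

The single split of the origin into $(\pm c,0)$ has distortion $(1-c)/2$ and rate $u(c,0)=c\lambda-A(c)$, so it meets \eqref{eq:line} with equality. When $c=c_0$ we have $A(c)=\rho\lambda$. Then the empty protocol, of distortion $p$, also meets \eqref{eq:line} with equality, and so does any time sharing of the two.

These one-message protocols cover every $D\in(0,p]$, so $R_\infty=R_1=R_{\rm WZ}$ there. For $D=0$ the result follows from Bounds \ref{bd:wz} and \ref{bd:cut}. Finally, equality in \eqref{eq:line} forces $W=0$ at every leaf. By Lemma \ref{le:tan}(i) every leaf then has $\beta=0$, so $I(Y;\Pi|X)=0$.
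\end{proof}

\section{On reproducing both sources}
\label{se:both}

\begin{theorem}
\label{th:inf}
If $0<D_1<p$ and $0<D_2<p$, then $R_t(D_1,D_2)>R_\infty(D_1,D_2)$ for every finite $t$.
\end{theorem}

The proof has two parts. We first show that all the leaves of an optimal finite tree touch one biaffine tangent. The last split of the tree then puts two points of contact on a common line, and we show that this cannot happen.

Throughout, $\lambda_1,\lambda_2\ge0$ and
\[ F(\alpha,\beta)=\lambda_1\delta(\alpha,\beta)+\lambda_2\delta(\beta,\alpha)-u(\alpha,\beta)-u(\beta,\alpha). \]
Write $\delta_{\pm1}=\pm(\alpha+\rho\beta)$ and $\delta_0=\rho+\alpha\beta$. Let $F_{\sigma\tau}$ be the function obtained from $F$ by using $\delta_\sigma$ in the first term and $\delta_\tau$ in the second. Each $F_{\sigma\tau}$ is smooth in the open square, and $F\ge F_{\sigma\tau}$.

Equality holds at $(\alpha,\beta)$ for the following choice, which we call the {\em type} of the point. Take $\sigma=0$ if $|\alpha|\le\rho$ and $\sigma={\rm sign}\,\alpha$ otherwise. Define $\tau$ from $\beta$ in the same way.

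\subsection{A common tangent}

Given numbers $v$ and $\mu$, let
\[ L(\alpha,\beta)=v(1+\rho\alpha\beta)+\mu(\rho+\alpha\beta). \]
Every even biaffine function has this form. A point of the open square is a {\em contact point} of $L$ if $F=L$ there, and $F\le L$ on the horizontal and vertical lines through it. By evenness, the negative of a contact point is a contact point.

\begin{lemma}
\label{le:common}
Suppose a tree rooted at the origin has a nontrivial split and maximizes $\E F$ among all trees with that root. Then there is one $L$ of which every leaf is a contact point.
\end{lemma}

\begin{proof}
Let $V(z)$ be the supremum of $\E F$ over trees rooted at $z$. Then $V$ is bounded, even, concave in each variable, and at least $F$. Every subtree of our tree is optimal for its own root. So $V=F$ at the leaves, and at every split $V$ equals the average of its values at the new points. By concavity, $V$ is affine on the {\em segment} of each nontrivial split, that is, on the convex hull of its new points.

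{\em The leaves are interior.} Suppose a leaf has $\alpha=1$; the other three sides are similar. The first node $z$ with $\alpha=1$ on the path to this leaf is an endpoint of a horizontal segment. So $V(z-(\epsilon,0))-V(z)=O(\epsilon)$.

All descendants of $z$ have $\alpha=1$, and we may translate its subtree by $(-\epsilon,0)$. Since $\partial_\alpha u(\alpha,\beta)\to+\infty$ as $\alpha\to1$ for every $\beta$, this shows that $(V(z-(\epsilon,0))-V(z))/\epsilon\to+\infty$. This is a contradiction.

{\em Each segment has a tangent.} We use the translation argument familiar from the regularity theory of convex envelopes \cite{bkk00}. Let $z$ lie on a segment $I$. Split $z$ into the endpoints of $I$ and continue with their subtrees. This tree attains $V(z)$. Translate it by a small vector $e$, and bound $F$ from below near each leaf by the $F_{\sigma\tau}$ of that leaf's type. We get
\begin{equation}
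\label{eq:below}
V(z+e)\ge V(z)+G(z)\cdot e-C|e|^2,
\end{equation}
where $C$ is a constant and $G$ is affine along $I$.

As $V$ is concave in each variable, \eqref{eq:below} implies that its partial derivatives at $z$ exist and equal $G(z)$. So there is a unique biaffine function $L_I$ with the same values and partial derivatives as $V$ along $I$. By concavity again, $V\le L_I$ on every horizontal or vertical line that meets $I$.

{\em The tangents agree.} Suppose a point $z=(\alpha_0,\beta_0)$ of a segment $I$ lies in the relative interior of a segment $I'$. If the two are parallel, they overlap in an interval and $L_I=L_{I'}$.

Otherwise, say $I$ is vertical and $I'$ is horizontal. Then $L_I-L_{I'}=m(\alpha-\alpha_0)(\beta-\beta_0)$ for some $m$. Take $z+(e_1,0)\in I'$ and $z+(0,e_2)\in I$ with $e_2$ small. At the point $z+(e_1,e_2)$ we have $V\le L_I$, and \eqref{eq:below} on $I'$ gives $V\ge L_{I'}-Ce_2^2$. So $me_1e_2\ge-Ce_2^2$. Let $e_2\to0$. Since $e_1$ may have either sign, $m=0$.

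The point that a nontrivial split replaces lies in the relative interior of its segment. That point lies on the segment of the preceding nontrivial split, or is the origin if there is none. Hence all the $L_I$ are one function $L$. As $V$ is even, its partial derivatives at the origin vanish, so $L$ is even. Every leaf lies on a segment, and $F\le V\le L$ on the two lines through it.
\end{proof}

We now fix $L$.

\begin{lemma}
\label{le:eqs}
At a contact point $(\alpha,\beta)$ of type $(\sigma,\tau)$ there is a number $\kappa$ such that
\begin{align}
A(\alpha)+A(\beta)-v&=\kappa(\alpha\beta-\rho),\label{eq:E0}\\
\lambda_1\sigma-\artanh\alpha+T(\beta)&=\kappa(\rho\alpha-\beta),\label{eq:E1}\\
\lambda_2\tau-\artanh\beta+T(\alpha)&=\kappa(\rho\beta-\alpha),\label{eq:E2}\\
\lambda_1(1-|\sigma|)+\lambda_2(1-|\tau|)-\mu&=\kappa(1-\rho\alpha\beta).\label{eq:E3}
\end{align}
Moreover
\begin{equation}
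\label{eq:refl}
T(\alpha)(\beta-\rho\alpha)+T(\beta)(\alpha-\rho\beta)+\kappa(\alpha-\rho\beta)(\beta-\rho\alpha)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(x,y)$ be the function on $\{-1,1\}^2$ whose coefficients of $1,x,y,xy$ are the left sides of \eqref{eq:E0}--\eqref{eq:E3}. We have
\[ \log\frac{1+\alpha x}{1+\rho\alpha y}=-A(\alpha)+x\artanh\alpha-yT(\alpha). \]
So \eqref{eq:uinfo} gives $F_{\sigma\tau}-L=\langle(1+\alpha x)(1+\beta y)f\rangle$.

In differentiating this expression, the dependence of $f$ on $\alpha$ contributes
\[ \Big\langle(1+\alpha x)(1+\beta y)\Big(\frac{\rho y}{1+\rho\alpha y}-\frac{x}{1+\alpha x}\Big)\Big\rangle=\rho\beta-\rho\beta=0, \]
and likewise for $\beta$. At a contact point $F_{\sigma\tau}-L$ and both of its partial derivatives vanish. Hence the $2\times2$ matrix $(1+\rho xy)(1+\alpha x)(1+\beta y)f(x,y)$ has zero row and column sums, and so is a multiple of $xy$. Equivalently,
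\[ f=\kappa\,(xy-\rho)(1-\alpha x)(1-\beta y) \]
for some $\kappa$. Comparing coefficients gives \eqref{eq:E0}--\eqref{eq:E3}.

Next evaluate $F_{-\sigma,\tau}-L$ at $(-\alpha,\beta)$, where it is at most $0$. There $f$ is replaced by $f-2(\lambda_1\sigma-\artanh\alpha)x-2T(\alpha)y$. The zero row sums give $\langle(1-\alpha x)(1+\beta y)f\rangle=0$. What remains is
\[ (\lambda_1\sigma-\artanh\alpha)(\alpha-\rho\beta)-T(\alpha)(\beta-\rho\alpha)\le0, \]
and \eqref{eq:E1} turns this into \eqref{eq:refl}.
\end{proof}

\subsection{Two contact points on a line}

Suppose $(\alpha_1,\beta)$ and $(\alpha_2,\beta)$ are distinct contact points. On their common line $L-F$ is nonnegative. It is strictly convex on each of $[-1,-\rho]$, $[-\rho,\rho]$ and $[\rho,1]$, so the two points lie in different intervals. Also $\lambda_1>0$, since otherwise $L-F$ is strictly convex on the whole line. So $L-F$ has concave corners at $\pm\rho$ and cannot vanish there. After negating both points if necessary, the pair $(\alpha_1,\alpha_2)$ is therefore
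\begin{equation}
\label{eq:pairs}
(r,-l)\quad\text{with } r,l>\rho,\qquad\text{or}\qquad(r,s)\quad\text{with } r>\rho>|s|.
\end{equation}

Let $\kappa_1,\kappa_2$ be the numbers given by Lemma \ref{le:eqs}. Put $K=\kappa_1-\kappa_2$ and $M=\kappa_1\alpha_1-\kappa_2\alpha_2$, and write $\Delta g=g(\alpha_1)-g(\alpha_2)$ for a function $g$. Subtracting the two instances of \eqref{eq:E0}, and of \eqref{eq:E2}, gives
\begin{equation}
\label{eq:diff}
\Delta A=\beta M-\rho K,\qquad \Delta T=\rho\beta K-M.
\end{equation}

\begin{lemma}
\label{le:outer}
If $(r,\beta)$ and $(-l,\beta)$ are contact points with $r,l>\rho$, then $\beta=0$.
\end{lemma}

\begin{proof}
Suppose not. By evenness we may take $\beta>0$. Equation \eqref{eq:E3} gives $K=\rho\beta M$. With $S=-M$, \eqref{eq:diff} becomes
\[ S=\frac{T(r)+T(l)}{1-\rho^2\beta^2},\qquad A(l)-A(r)=\beta(1-\rho^2)S. \]
In particular $l>r$. Solving for the multipliers gives $\kappa_1=-S(1+\rho\beta l)/(r+l)$ and $\kappa_2=-S(1-\rho\beta r)/(r+l)$. The sum of the two instances of \eqref{eq:E1} is then
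\begin{equation}
\label{eq:sum}
2T(\beta)+\artanh l-\artanh r=\frac{S}{r+l}\Big(2\beta(1-\rho^2rl)+\rho(1+\beta^2)(l-r)\Big).
\end{equation}

By \eqref{eq:prim}, and since $T(m)/m$ increases,
\begin{align*}
\artanh l-\artanh r&=\int_r^l\omega+\rho\big(T(l)-T(r)\big)\\
&\ge\frac{A(l)-A(r)}{l}+\rho(l-r)\frac{T(l)+T(r)}{l+r}\\
&=\frac{\beta(1-\rho^2)S}{l}+\frac{\rho(l-r)(1-\rho^2\beta^2)S}{r+l}.
\end{align*}
Substituting in \eqref{eq:sum}, we obtain
\begin{align*}
2T(\beta)&\le\frac{\beta S}{r+l}\Big(2\rho^2(1-rl)+\rho\beta(1+\rho^2)(l-r)+(1-\rho^2)\frac{l-r}{l}\Big)\\
&\stackrel{(a)}{\le}\frac{\beta J}{1-\rho^2\beta^2}\,(1-\rho)\big(2\rho(1+\rho^2)+1-\rho^2\big)\\
&<\frac{2\beta J(1-\rho^2)}{1-\rho^2\beta^2}.
\end{align*}
Here $(a)$ uses $T(m)\le Jm$, $2\rho^2\le\rho(1+\rho^2)$, $(1-rl)+(l-r)=(1-r)(1+l)\le2(1-\rho)$, and $(l-r)/l\le1-\rho$.

On the other hand, the function
\[ \frac{(1-y^2)\artanh y}{y}=1-\sum_{j\ge1}\frac{2y^{2j}}{4j^2-1} \]
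decreases on $(0,1)$. Comparing $y=\rho\beta$ with $y=\rho$ gives $T(\beta)(1-\rho^2\beta^2)\ge\beta J(1-\rho^2)$. This is a contradiction.
\end{proof}

The second kind of pair in \eqref{eq:pairs} needs a comparison of integrals. For $|s|<\rho<r<1$ and $|\beta|<1$ let
\[ \Lambda(s,\beta,r)=\frac{1}{(1-\beta)(r-\rho)}\int_s^r(r-m)(1-\rho\beta m)\,\omega(m)\,dm. \]
This increases with $\beta$, because $(1-\rho\beta m)/(1-\beta)$ does.

\begin{lemma}
\label{le:mob}
If $-\rho<s<0$ and $\rho<r<1$, there is an $l\in(\rho,1)$ with $\Lambda(-s,-s/\rho,l)<\Lambda(s,s/\rho,r)$.
\end{lemma}

\begin{proof}
For any $|s|<\rho$ put
\[ \xi=\frac{\rho-s}{1-\rho s},\qquad\eta=\frac{\rho+s}{1+\rho s},\qquad B=\frac{\rho(1-s^2)}{1-\rho^2s^2}. \]
Substitute $\zeta=(m-s)/(1-sm)$, and then $\nu=(1-\xi^2)\zeta/(\xi(1-\xi\zeta))$. Let $\zeta_r$ and $Z$ be the images of $m=r$. As $r$ ranges over $(\rho,1)$, $Z$ ranges over $(1,1+1/\xi)$. The two substitutions give
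\begin{align*}
\Lambda(s,s/\rho,r)&=\frac{B(1-\xi^2)}{\xi(\zeta_r-\xi)}\int_0^{\zeta_r}\frac{(\zeta_r-\zeta)\,d\zeta}{(1-\zeta^2)(1-\xi\zeta)(1+\eta\zeta)}\\
&=\frac{B}{Z-1}\int_0^Z(Z-\nu)\,\Omega(\nu)\,d\nu,
\end{align*}
where
\[ \Omega(\nu)=\frac1{\big(1-\xi^2(1-\nu)^2\big)\big(1+\xi\eta\,\vartheta(\nu)\big)},\qquad\vartheta(\nu)=\frac{\zeta}{\xi}=\frac{\nu}{1-\xi^2(1-\nu)}. \]
The last integral equals $\int_0^Z\Phi$, where
\[ \Phi(\nu)=\int_0^\nu\Omega=\int_0^{\vartheta(\nu)}\frac{dq}{(1-\xi^2q^2)(1+\xi\eta\,q)}. \]

Hold the product $\xi\eta$ fixed and increase $\xi$. For $0<\nu\le1$, $\vartheta(\nu)$ does not decrease and the last integrand increases, so $\Phi(\nu)$ increases. For $\nu>1$, $\vartheta(\nu)$ decreases, so $\Omega(\nu)$ increases, and hence so does $\Phi(\nu)$.

Replacing $s$ by $-s$ exchanges $\xi$ and $\eta$, and preserves $B$ and $\xi\eta$. For $s<0$ we have $\eta<\xi$. So we may choose $l$ to give the same value $Z<1+1/\xi<1+1/\eta$, and the inequality follows.
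\end{proof}

\begin{lemma}
\label{le:inner}
If $(r,\beta)$ and $(s,\beta)$ are contact points with $r>\rho>|s|$ and $\beta\ne0$, then $\beta>\rho$ and
\[ \mu<\min\{\lambda_1,\ \lambda_2+\rho,\ J\}. \]
\end{lemma}

\begin{proof}
Subtracting the two instances of \eqref{eq:E1}, and of \eqref{eq:E3}, gives $\lambda_1-\Delta\artanh=\rho M-\beta K$ and $-\lambda_1=K-\rho\beta M$. Hence $\Delta\artanh=-(1-\beta)(K+\rho M)$. Also $\Delta A+\Delta T=-(1-\beta)(M+\rho K)$ by \eqref{eq:diff}. Using \eqref{eq:prim},
\begin{align*}
\int_s^r(r-m)(1-\rho m)\,\omega\,dm&=(r+\rho)\,\Delta\artanh-(1+\rho r)(\Delta A+\Delta T)\\
&=(1-\beta)(1-\rho^2)(M-rK).
\end{align*}
Since $M-rK=\kappa_2(r-s)$, this says that
\begin{equation}
\label{eq:kappa}
\kappa_2=\frac1{(1-\beta)(r-s)}\int_s^r\frac{(r-m)\,dm}{(1-m^2)(1+\rho m)}>0.
\end{equation}

At $(s,\beta)$, equation \eqref{eq:E1} reads
\begin{equation}
\label{eq:mid}
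\artanh s-\artanh(\rho\beta)=\kappa_2(\beta-\rho s).
\end{equation}
So $s-\rho\beta$ and $\beta-\rho s$ have the same sign, and they cannot both vanish because $\beta\ne0$. This leaves three cases.

{\em Case 1: both are negative.} Then $s<0$ and $\beta>s/\rho$. On the common line, Taylor's formula at $s$ gives
\[ (L-F)(\alpha,\beta)=\int_s^\alpha(\alpha-m)(1-\rho\beta m)\,\omega\,dm-\lambda_1\varphi(\alpha,\beta). \]
This vanishes at $\alpha=r$ and is nonnegative at $\alpha=-l$ for every $l\in(\rho,1)$. Therefore
\[ \Lambda(s,s/\rho,r)\le\Lambda(s,\beta,r)=\lambda_1\le\Lambda(-s,-\beta,l)\le\Lambda(-s,-s/\rho,l) \]
for all such $l$. This contradicts Lemma \ref{le:mob}.

{\em Case 2: both are positive and $\beta\le\rho$.} Then $s,\beta>0$ and $\tau=0$. Adding \eqref{eq:E2} at $(s,\beta)$ to \eqref{eq:mid} gives
\[ \big(\artanh s+T(s)\big)-\big(\artanh\beta+T(\beta)\big)=\kappa_2(1+\rho)(\beta-s). \]
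The two sides have opposite signs unless $s=\beta$. So $s=\beta$, and \eqref{eq:mid} yields
\[ \kappa_2=\frac1{(1-\rho)s}\artanh\frac{(1-\rho)s}{1-\rho s^2}>\frac1{1-\rho s^2}. \]
But $(r-m)/(r-s)\le(1-m)/(1-s)$ on $[s,r]$, so \eqref{eq:kappa} gives $\kappa_2\le1/((1-s^2)(1+\rho s))$. These two bounds are incompatible, since for $0<s<\rho$
\[ (1-s^2)(1+\rho s)-(1-\rho s^2)=s\big(\rho(1-s^2)-(1-\rho)s\big)>0. \]

{\em Case 3: both are positive and $\beta>\rho$.} Now $\tau=1$. Equation \eqref{eq:E3} at $(s,\beta)$ gives $\mu=\lambda_1-\kappa_2(1-\rho s\beta)<\lambda_1$. At $(r,\beta)$ it gives $\kappa_1=-\mu/(1-\rho r\beta)$.

Put $y=(r-\rho\beta)/(1-\rho r\beta)\in(0,1)$. The two instances of \eqref{eq:E2} are
\[ \lambda_2=\artanh\beta-T(r)+\mu y=\artanh\beta-T(s)-\kappa_2(s-\rho\beta). \]
As $s>\rho\beta$ and $\kappa_2>0$, it follows that
\[ \mu y<T(r)-T(\rho\beta)=\artanh\frac{\rho(r-\rho\beta)}{1-\rho^3r\beta}\le T(y). \]
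Thus $\mu<T(y)/y\le J$. Finally $\artanh\beta>J>T(r)$, so
\[ \mu-\lambda_2<\mu(1-y)<\frac{T(y)}{y}(1-y)\le\frac{\rho(1-y)}{1-\rho^2y^2}\le\rho. \qedhere \]
\end{proof}

\begin{lemma}
\label{le:neg}
If some contact point has coordinates of opposite signs, then $\mu\ge\min\{\lambda_1,\lambda_2+\rho,J\}$.
\end{lemma}

\begin{proof}
By evenness we may write the point as $(\alpha,-\beta)$ with $\alpha,\beta>0$. Then \eqref{eq:refl} and \eqref{eq:E3} read
\[ -\kappa\ge\frac{T(\alpha)}{\alpha+\rho\beta}+\frac{T(\beta)}{\beta+\rho\alpha},\qquad \mu=\lambda_1(1-|\sigma|)+\lambda_2(1-|\tau|)-\kappa(1+\rho\alpha\beta). \]
If $\sigma=0$, this gives $\mu>\lambda_1$. If $\tau=0$, then \eqref{eq:E2} gives
\[ -\kappa=\frac{\artanh\beta+T(\alpha)}{\alpha+\rho\beta}\ge\frac{\beta+\rho\alpha}{\alpha+\rho\beta}\ge\rho, \]
so $\mu\ge\lambda_2+\rho$.

Otherwise $\alpha,\beta>\rho$, and
\[ \frac{T(\alpha)(1+\rho\alpha\beta)}{\alpha+\rho\beta}\ge\frac{T(\alpha)}{\alpha}\cdot\frac{1+\rho\alpha}{1+\rho/\alpha}\ge\frac{(1+\rho^2)\artanh(\rho^2)}{2\rho}\ge\frac J2. \]
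The first step holds because the left side decreases in $\beta$. The second holds because both factors increase in $\alpha$. The third follows by comparing power series term by term. The same bound holds with $\alpha$ and $\beta$ exchanged, so $\mu\ge J$.
\end{proof}

\subsection{No finite protocol is optimal}

\begin{proof}[Proof of Theorem \ref{th:inf}]
Suppose $R_t(D_1,D_2)=R_\infty(D_1,D_2)$, and take the tree of a protocol that attains \eqref{eq:kaspi}. The function $R_\infty$ is finite, nonincreasing and, by time sharing, convex. So it has a subgradient $(-2\lambda_1,-2\lambda_2)$ at $(D_1,D_2)$ with $\lambda_1,\lambda_2\ge0$. By Lemma \ref{le:tree}, our tree maximizes $\E F$ among all trees rooted at the origin.

Since $D_1,D_2<p$, the tree has a leaf with $|\alpha|>\rho$ and a leaf with $|\beta|>\rho$. In particular it has a nontrivial split. Lemma \ref{le:common} provides an $L$ of which all the leaves are contact points.

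Choose a nontrivial split that has no nontrivial split below it. Exchanging the terminals if necessary, we may assume that it is horizontal. It produces two distinct leaves on a line of height $\beta_0$, and up to negation they form one of the pairs \eqref{eq:pairs}.

Suppose $\beta_0\ne0$. Lemma \ref{le:outer} excludes the first kind of pair. For the second kind, Lemma \ref{le:inner} gives $\mu<\min\{\lambda_1,\lambda_2+\rho,J\}$ and shows that one of the two leaves has $\alpha\beta>0$. As $\E[\alpha\beta]=0$, some other leaf has $\alpha\beta<0$. This contradicts Lemma \ref{le:neg}.

Hence $\beta_0=0$, and there is a contact point $(c,0)$ with $c>\rho$. In the notation of Section \ref{se:eval}, equations \eqref{eq:E0}--\eqref{eq:E3} at this point give
\[ \kappa=-k,\qquad\lambda_1=\lambda,\qquad\mu=\lambda_2+k,\qquad v=A(c)-\rho k. \]
So $L=L_c+\lambda_2(\rho+\alpha\beta)$, and
\begin{equation}
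\label{eq:LF}
(L-F)(\alpha,\beta)=W(\alpha,\beta)-\lambda_2\,\varphi(\beta,\alpha).
\end{equation}
The origin lies on the horizontal line through $(c,0)$, so $w_c=W(0,0)\ge0$ and Lemma \ref{le:tan} applies.

At a leaf with $|\beta|\le\rho$, \eqref{eq:LF} gives $W=0$. By Lemma \ref{le:tan}(i), such a leaf has $\beta=0$.

Next consider a leaf with $|\beta|>\rho$, and negate it if necessary so that $\beta>\rho$. The right side of \eqref{eq:LF} vanishes at this point. It is nonnegative at $(-c,\beta)$, which lies on the vertical line through the contact point $(-c,0)$. Thus
\[ \frac{W(\alpha,\beta)}{1-\alpha}=\lambda_2(\beta-\rho)\le\frac{W(-c,\beta)}{1+c}. \]
By Lemma \ref{le:tan}(ii) this forces $\alpha<0$.

So every leaf has $\alpha\beta\le0$, and the inequality is strict at the leaves with $|\beta|>\rho$. Such a leaf exists, so $\E[\alpha\beta]<0$. This contradiction completes the proof.
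\end{proof}

\begin{corollary}
For the DSBS with Hamming distortion, the least $t$ with $R_t(D_1,D_2)=R_\infty(D_1,D_2)$ is
\[ \begin{cases}
0 & \text{if } \min\{D_1,D_2\}\ge p,\\
1 & \text{if } \min\{D_1,D_2\}<p\le\max\{D_1,D_2\},\\
2 & \text{if } \min\{D_1,D_2\}=0 \text{ and } \max\{D_1,D_2\}<p,
\end{cases} \]
and there is no such $t$ if $0<D_1,D_2<p$.
\end{corollary}

\begin{proof}
A terminal that receives no message has distortion at least $p$, so the stated numbers are necessary. The first case is trivial, the second is Theorem \ref{th:one}, and the last assertion is Theorem \ref{th:inf}.

In the third case let $D_1=0$. Terminal 1 conveys $X$ at rate $h(p)$. Terminal 2 then knows the sequence $X_iY_i$, and describes it within distortion $D_2$ at rate $h(p)-h(D_2)$. The total meets Bound \ref{bd:cut}.
\end{proof}

\section{Conclusion}
\label{se:concl}

We have determined the number of messages needed in Kaspi's problem for the DSBS with Hamming distortion, for every crossover probability and every pair of distortions. With one reproduction, the Wyner--Ziv code is optimal among all interactive codes. The gain that Ma and Ishwar found for this source therefore depends on their distortion measure. With two reproductions at distortions in $(0,p)$, every code with a bounded number of messages can be strictly improved by one with more.

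Our argument does not give the value of $R_\infty$ on the open square $(0,p)^2$, nor the speed at which $R_t$ approaches it there. Both questions remain open.

\begin{thebibliography}{11}

\bibitem{kas85}
A.~H. Kaspi, ``Two-way source coding with a fidelity criterion,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~6, pp. 735--740, 1985.

\bibitem{egk11}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{wyz76}
A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, no.~1, pp. 1--10, 1976.

\bibitem{mai10}
N.~Ma and P.~Ishwar, ``Interaction strictly improves the Wyner--Ziv rate-distortion function,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2010, arXiv:1001.2781.

\bibitem{mai13}
N.~Ma and P.~Ishwar, ``The infinite-message limit of two-terminal interactive source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013, arXiv:0908.3512.

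\bibitem{bgpw13}
M.~Braverman, A.~Garg, D.~Pankratov, and O.~Weinstein, ``From information to exact communication,'' in \emph{Proc. 45th ACM Symp. Theory of Computing}, 2013.

\bibitem{naw08}
C.~Nair and V.~Z. Wang, ``On the inner and outer bounds for 2-receiver discrete memoryless broadcast channels,'' arXiv preprint, April 2008.

\bibitem{wiw75}
H.~S. Witsenhausen and A.~D. Wyner, ``A conditional entropy bound for a pair of discrete random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~5, pp. 493--501, 1975.

\bibitem{auh86}
R.~J. Aumann and S.~Hart, ``Bi-convexity and bi-martingales,'' \emph{Israel J. Math.}, vol.~54, pp. 159--180, 1986.

\bibitem{lcv17}
J.~Liu, P.~Cuff, and S.~Verd\'u, ``Secret key generation with limited interaction,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017, arXiv:1601.00899.

\bibitem{bkk00}
J.~M. Ball, B.~Kirchheim, and J.~Kristensen, ``Regularity of quasiconvex envelopes,'' \emph{Calc. Var. Partial Differential Equations}, vol.~11, pp. 333--359, 2000.

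\end{thebibliography}
\end{document}
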